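\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Wmin}{\overline{W}}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Hs}[1]{H^{\rho,p}_{#1}(\Omega)}
\newcommand{\Ns}[1]{N^{\rho,p}_{#1}(\Omega)}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
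\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the nonlocal membrane limit]{A short proof of the membrane limit in anisotropic nonlocal hyperelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Engl, Molchanova and Sch\"onberger identified the thin-film $\Gamma$-limit of hyperelastic energies that depend on a nonlocal gradient with ellipsoidal, possibly degenerate, interaction range. We give a short proof of their convergence and compactness theorem. The nonlocal gradient is the gradient of an average $Q*u$, and we observe that $(\lambda+|\xi|^2)\widehat Q(\xi)-\lambda$ is a L\'evy exponent for small $\lambda>0$. The corresponding resolvent kernel lies in $W^{1,1}$ and inverts the average by one formula for all horizons. A single lifting statement then reduces the theorem to the local case. The proof uses no multiplier theorem, no fractional spaces and no distinction between vanishing and positive horizons. Two of the five original hypotheses on the kernel, including smoothness, are not needed.
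\medskip

\noindent\textsc{MSC (2020):} 49J45 (primary), 74K15, 74A70, 60G51
\medskip

\noindent\textsc{Keywords:} nonlocal gradients, dimension reduction, membrane, $\Gamma$-convergence, L\'evy exponent
\medskip

\end{abstract}

\maketitle

\section{Introduction}

In peridynamics \cite{Sil00,SEWXA07}, material points interact over a positive distance, the horizon, and deformations need not be differentiable. In a thin body the horizon competes with a second small length, the thickness. This note concerns the two-dimensional model that emerges when the thickness tends to zero and the vertical horizon does not exceed it.

\subsection*{Nonlocal hyperelasticity}
The energies in question have the form $\int W(D_\rho u)\,dx$, where the nonlocal gradient $D_\rho u$ is an integral of difference quotients of $u$ against a radial kernel $\rho$. Their analysis began with the Riesz fractional gradient \cite{ShS15} and was extended to finite horizons and general kernels in \cite{BCM23,CKS23,BMS24}. The main tool is the translation method: one has $D_\rho u=\nabla(Q*u)$ for an integrable kernel $Q$, and the map $u\mapsto Q*u$ can be inverted on $W^{1,p}(\R^n)$. This has been applied to varying horizons \cite{CKS25} and to linearization \cite{KMS26}. On bounded domains one must also account for an infinite-dimensional space of functions with zero nonlocal gradient \cite{KrS24}.

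\subsection*{Dimension reduction}
For local energies, the membrane limit is due to Le Dret and Raoult \cite{LeR95}; see \cite{ABP91} for strings and \cite{FJM06} for plates. Engl, Molchanova and Sch\"onberger \cite[Theorem~3.1]{EMS26} proved its counterpart for nonlocal gradients, and we know of no other proof of that result. A different nonlocal thin-film model is studied in \cite{AnT26}.

Rescaling the film to unit thickness turns the interaction ball into an ellipsoid whose radii may tend to zero. The inverse of $u\mapsto Q*u$ must therefore be controlled uniformly over such ellipsoids. In \cite{EMS26} this control is derived from the isotropic inverse of \cite{CKS25}, from pointwise bounds on the kernel in the nonlocal fundamental theorem of calculus \cite{BMS24,CDIS25}, and from interpolation and embeddings of fractional spaces. Degenerate ellipsoids are reached by approximation. The proof also needs a Leibniz rule and a density theorem, each split into cases, a reduced two-dimensional kernel, a uniform Poincar\'e inequality, and an approximation theorem for functions with zero nonlocal gradient.

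\subsection*{Contributions of this note}
We reprove \cite[Theorem~3.1]{EMS26} in full, as Theorem~\ref{th:main} below, without using any earlier result on nonlocal gradients. There are two ingredients.

The first is Lemma~\ref{le:kernel}: there are $\lambda>0$ and $K\in W^{1,1}(\R^3)$ such that
\begin{equation}\label{eq:key}
(\lambda+|\xi|^2)\,\widehat Q(\xi)\,\widehat K(\xi)=1\qquad\text{for all }\xi\in\R^3.
\end{equation}
The reason is positivity. The monotonicity assumed of $\rho$ says that $\Delta Q\geq 2\lambda Q$ away from the origin, so that convolution with $(\Delta-\lambda)Q$ generates a killed jump process, and $K$ is its Green function. By \eqref{eq:key}, the inverse of $u\mapsto Q*u$ is $v\mapsto\lambda K*v-\sum_i\partial_iK*\partial_iv$. Both kernels are integrable, so this formula survives any linear rescaling, singular or not.

The second is Proposition~\ref{prop:lifting}: if a sequence converges weakly in $W^{1,p}(\Omega)$ to the average of $u$, then it is the sequence of averages of functions that converge strongly to $u$. This gives compactness and recovery sequences at once. We work on a large torus, where functions independent of $x_3$ are integrable, so no two-dimensional nonlocal theory is required.

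Apart from standard real analysis, we quote only the existence part of the L\'evy--Khintchine theorem and the relaxation theorem for local integral functionals. Both are stated where they are used. The stabilized energies of \cite[Theorem~3.4]{EMS26} are not discussed.

Several ideas are borrowed. The reduction to \cite{LeR95} by translation is the strategy of \cite{EMS26}, following \cite{CKS23,KrS24}, and the cancellation in Proposition~\ref{prop:inverse}\,(iii) is the one behind the Leibniz rules of \cite{CKS23,EMS26}. Step~1 of Lemma~\ref{le:kernel} is modelled on P\'olya's criterion \cite{Pol49}; positivity of $\widehat Q$ is known from \cite{BMS24}. Step~2 estimates the gradient of a transition density by splitting off part of the L\'evy measure, a standard device in probability \cite{Bas09,Wan11,SSW12}. Two recent papers treat the different symbol $|\xi|^2\widehat Q^2$ of $-\Div_\rho D_\rho$. In \cite{BGR26} this operator is written in integro-differential form, and in \cite{HKM26} an integrable Bessel-type kernel for smooth $\rho$ is obtained as a time integral of its heat kernel.

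Section~\ref{sec:gradients} contains the two ingredients, and Section~\ref{sec:films} deduces the theorem.

\subsection{Notation}
We fix $p\in(1,\infty)$. Deformations take values in $\R^3$, scalar operators act on them componentwise, and targets are omitted from the names of function spaces. We write $x=(\bar x,x_3)\in\R^2\times\R$ and $\bar\nabla=(\partial_1\,|\,\partial_2)$. The open ball of radius $r$ about the origin is $B_r$, the profile of a radial function $g$ is $g^\rad$, and $\widehat g(\xi)=\int_{\R^3}g(z)e^{-i\xi\cdot z}\,dz$. For a horizon $\delta=(\bar\delta,\delta_3)\in[0,1]^2$ we set $\delta_1=\delta_2=\bar\delta$ and
\[
T_\delta:=\operatorname{diag}(\delta_1,\delta_2,\delta_3),\qquad \Omega_\delta:=\Omega+T_\delta B_1\quad\text{for }\Omega\subset\R^3.
\]
Constants $C$ may change between lines and never depend on $\delta$. The parameter $\e\in(0,1]$ runs through an arbitrary null sequence.

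\section{Anisotropic nonlocal gradients and their inversion}\label{sec:gradients}

Let $\rho\colon\R^3\setminus\{0\}\to[0,\infty)$ be radial. We assume that there are $\nu,c_0,r_0>0$ and $\sigma\in(0,1)$ such that
\begin{itemize}
\item[(K0)] $\rho=0$ outside $\overline{B_1}$ and $\int_{\R^3}\rho\,dz=3$;
\item[(K1)] $r\mapsto r^{1+\nu}\rho^\rad(r)$ is non-increasing on $(0,\infty)$;
\item[(K2)] $\rho(z)\geq c_0|z|^{-2-\sigma}$ for $0<|z|<r_0$.
\end{itemize}
Every kernel admitted in \cite{EMS26} qualifies. Indeed, (K0) is part of hypothesis (H0) there, and (K1) is (H1). Hypothesis (H3) says that $r^{2+\sigma}\rho^\rad(r)$ is almost non-increasing near zero, and $\rho$ is positive near zero by (H0), which gives (K2). We do not use the smoothness hypothesis (H2) or the upper growth hypothesis (H4).

\begin{example}[Further admissible kernels]
After normalization, $|z|^{-2-s}\one_{B_1}$ with $s\in(0,1)$ and $|z|^{-3}(2-\log|z|)^{-2}\one_{B_1}$ satisfy (K0)--(K2) with $\nu=1$. Both violate (H2), and the second also violates (H4).
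\end{example}

The averaging kernel is
\[
Q(z):=\int_{|z|}^\infty\frac{\rho^\rad(t)}{t}\,dt .
\]
It is radially non-increasing, locally Lipschitz away from the origin, and zero outside $B_1$. Moreover,
\begin{equation}\label{eq:Q}
\int_{\R^3}Q\,dz=1,\qquad |z|\,|\nabla Q(z)|=\rho(z)\ \text{ a.e.},\qquad 0\leq Q\leq\rho.
\end{equation}
The first identity follows from (K0) and Fubini's theorem. The last inequality holds because $t\rho^\rad(t)$ is non-increasing, so that $Q(z)\leq|z|\rho(z)\int_{|z|}^\infty t^{-2}\,dt$.

Throughout this section, $\Omega\subset\R^3$ is a bounded Lipschitz domain. We fix an open cube $Y\supset\overline{\Omega+B_1}$ and let $\T$ be the torus obtained by identifying its opposite faces. Functions on $\T$ are regarded as periodic functions on $\R^3$, and $\norm{\cdot}_p$ is the norm of $L^p(\T)$. For $g\in L^1(\R^3)$, $\delta\in[0,1]^2$ and $u$ in $L^p(\R^3)$ or $L^p(\T)$, let
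\[
(g*_\delta u)(x):=\int_{\R^3}g(z)\,u(x-T_\delta z)\,dz,\qquad \Qcal_\delta u:=Q*_\delta u.
\]
In either space, Minkowski's inequality, continuity of translations and dominated convergence give
\begin{gather}
\norm{g*_\delta u}_{L^p}\leq\norm{g}_{L^1}\norm{u}_{L^p},\label{eq:young}\\
g*_{\delta^k}u_k\to g*_\delta u\ \text{ in }L^p\quad\text{whenever }\delta^k\to\delta\text{ and }u_k\to u\text{ in }L^p.\label{eq:cont}
\end{gather}
The operator $g*_\delta$ commutes with translations and multiplies $e^{i\xi\cdot x}$ by $\widehat g(T_\delta\xi)$. The values of $\Qcal_\delta u$ on $\Omega$ depend only on the values of $u$ on $\Omega_\delta\subset Y$.

\begin{definition}[Nonlocal gradient and spaces]\label{def:spaces}
For $\delta\in[0,1]^2$ let $D_{\rho,\delta}u:=\nabla\Qcal_\delta u$ in the sense of distributions on $\Omega$, and
\begin{align*}
\Hs{\delta}&:=\{u\in L^p(\R^3): u=0\text{ outside }\Omega_\delta,\ \Qcal_\delta u|_\Omega\in W^{1,p}(\Omega)\},\\
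\Ns{\delta}&:=\{h\in\Hs{\delta}: D_{\rho,\delta}h=0\text{ in }\Omega\}.
\end{align*}
\end{definition}

This agrees with \cite[Definition~2.3]{EMS26}, where $D_{\rho,\delta}u$ acts on a field $\psi\in C_c^\infty(\Omega)$ as $-\int_{\Omega_\delta}u\,\Qcal_\delta\Div\psi\,dx$. Since $Q$ is even, that expression equals $-\int_\Omega\Qcal_\delta u\,\Div\psi\,dx$.

\begin{lemma}[Convergence of the enlarged domains]\label{le:domains}
If $\delta^k\to\delta$ in $[0,1]^2$, then $\one_{\Omega_{\delta^k}}\to\one_{\Omega_\delta}$ almost everywhere.
\end{lemma}

\begin{proof}
If $x=y+T_\delta z$ with $y\in\Omega$ and $|z|<1$, then $x-T_{\delta^k}z\in\Omega$, and so $x\in\Omega_{\delta^k}$, for large $k$. Conversely, if $x\in\Omega_{\delta^k}$ for infinitely many $k$, then $x=y+T_\delta z$ with $y\in\overline\Omega$ and $|z|\leq1$. As $\Omega$ is open, $\Omega+T_\delta z\subset\Omega_\delta$, and as it is Lipschitz, it has positive lower density at $y$. Thus $\Omega_\delta$ has positive lower density at $x$. By Lebesgue's density theorem, almost every such $x$ belongs to $\Omega_\delta$.
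\end{proof}

We now construct the kernel in \eqref{eq:key}. For a symmetric non-negative measure $J$ on $\R^3\setminus\{0\}$ with $\int|z|^2\,dJ<\infty$, put
\[
\Phi_J(\xi):=\int(1-\cos(\xi\cdot z))\,dJ(z).
\]
By the L\'evy--Khintchine theorem \cite[Theorem~8.1]{Sat99}, $e^{-\Phi_J}$ is the Fourier transform of a probability measure. (For finite $J$ this measure is $e^{-J(\R^3)}\sum_nJ^{*n}/n!$, and the general case follows by truncation and L\'evy's continuity theorem.)

\begin{lemma}[Resolvent kernel]\label{le:kernel}
Let $\lambda:=\nu/2$. There is a real function $K\in W^{1,1}(\R^3)$ that satisfies \eqref{eq:key}.
\end{lemma}

\begin{proof}
Set $\Psi(\xi):=(\lambda+|\xi|^2)\widehat Q(\xi)$ and $\alpha:=1+\sigma\in(1,2)$.
\smallskip

\textit{Step 1: $\Psi-\lambda$ is a L\'evy exponent.} Let $f(s):=s\rho^\rad(s)$ and let $m:=-f'$ be its negative distributional derivative on $(0,\infty)$. Condition (K1) says that $m$ is a measure with $m\geq\nu\rho^\rad(s)\,ds$. Since $f(t)=m((t,\infty))$ for a.e.\ $t$, Tonelli's theorem gives
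\[
Q(z)=\int_{|z|}^\infty\frac{f(t)}{t^2}\,dt=\int_{(0,\infty)}G_s(z)\,dm(s),\qquad G_s(z):=\Big(\frac1{|z|}-\frac1s\Big)_+ .
\]
In polar coordinates one computes $\int G_s\,dz=2\pi s^2/3$, so $\int s^2\,dm<\infty$ by \eqref{eq:Q}, and
\[
|\xi|^2\widehat{G_s}(\xi)=4\pi\Big(1-\frac{\sin(s|\xi|)}{s|\xi|}\Big)=\int_{\mathbb S^2}(1-\cos(\xi\cdot s\theta))\,d\mathcal H^2(\theta).
\]
Hence $|\xi|^2\widehat Q=\Phi_\mu$, where $\mu$ is the image of $m\otimes\mathcal H^2|_{\mathbb S^2}$ under $(s,\theta)\mapsto s\theta$. This measure is symmetric, has finite second moment, and satisfies $\mu\geq2\lambda\rho(z)|z|^{-2}\,dz$. Furthermore, $\widehat Q=1-\Phi_{Q\,dz}$ and $Q\leq\rho\leq\rho|z|^{-2}$ by \eqref{eq:Q} and (K0). With $J:=\mu-\lambda Q\,dz$ and $c:=\lambda c_0$, we conclude from (K2) that
\begin{equation}\label{eq:levy}
\Psi=\lambda+\Phi_J,\qquad J\geq\lambda\rho(z)|z|^{-2}\,dz\geq c\,|z|^{-3-\alpha}\one_{B_{r_0}}\,dz.
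\end{equation}

\textit{Step 2: Integration in time.} The function
\[
\psi(\xi):=c\int_{B_1}(1-\cos(\xi\cdot z))\,|z|^{-3-\alpha}\,dz
\]
is smooth, and its derivatives of order at least two are bounded. By scaling, $\psi(\xi)\geq\psi(e_1)|\xi|^\alpha$ for $|\xi|\geq1$. Therefore $e^{-\psi}=\widehat g$ for a real Schwartz function $g$. Write $g_r:=r^{-3}g(\cdot/r)$.

For $t>0$ let $r:=\min\{t^{1/\alpha},r_0\}$. By \eqref{eq:levy}, the measure $J_t:=tJ-c\,r^\alpha|z|^{-3-\alpha}\one_{B_r}\,dz$ is non-negative, and a change of variables shows that
\[
t\Psi(\xi)=\lambda t+\psi(r\xi)+\Phi_{J_t}(\xi).
\]
Let $\pi_t$ be the probability measure with Fourier transform $e^{-\Phi_{J_t}}$. Then $k_t:=e^{-\lambda t}g_r*\pi_t$ satisfies $\widehat{k_t}=e^{-t\Psi}$ and
\[
\norm{k_t}_{W^{1,1}(\R^3)}\leq e^{-\lambda t}\norm{g_r}_{W^{1,1}(\R^3)}\leq Ce^{-\lambda t}\big(1+t^{-1/\alpha}\big).
\]
The right-hand side is integrable over $(0,\infty)$ because $\alpha>1$. By Fourier inversion, $k_t(x)$ and $\nabla k_t(x)$ are jointly continuous in $(t,x)$. So $K:=\int_0^\infty k_t\,dt$ belongs to $W^{1,1}(\R^3)$, and $\widehat K=\int_0^\infty e^{-t\Psi}\,dt=1/\Psi$.
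\end{proof}

For $\delta\in[0,1]^2$ and $v\in W^{1,p}(\T)$ we define
\begin{equation}\label{eq:P}
\Pcal_\delta v:=\lambda K*_\delta v-\sum_{i=1}^3(\partial_iK)*_\delta(\delta_i\partial_iv).
\end{equation}
The factors $\delta_i$ matter: $v$ is differentiated only in the directions in which $\Qcal_\delta$ averages. This is why part (iii) below holds for degenerate horizons as well.

\begin{proposition}[Inverse of the average]\label{prop:inverse}
Let $\delta\in[0,1]^2$.
\begin{itemize}
\item[(i)] Every $v\in W^{1,p}(\T)$ satisfies $\Qcal_\delta\Pcal_\delta v=\Pcal_\delta\Qcal_\delta v=v$ and
\[
\norm{\Pcal_\delta v}_p\leq C\Big(\norm{v}_p+\sum_{i=1}^3\norm{\delta_i\partial_iv}_p\Big).
\]
\item[(ii)] If $\delta^k\to\delta$ and $v_k\weakly v$ in $W^{1,p}(\T)$, then $\Pcal_{\delta^k}v_k\to\Pcal_\delta v$ in $L^p(\T)$.
\item[(iii)] For each scalar $\chi\in C^\infty(\T)$ there is $C_\chi>0$ such that $\norm{\Pcal_\delta(\chi\Qcal_\delta\varphi)}_p\leq C_\chi\norm{\varphi}_p$ for all $\varphi\in C^\infty(\T)$.
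\end{itemize}
\end{proposition}

\begin{proof}
(i) The estimate follows from \eqref{eq:young}. The operator $\Pcal_\delta$ multiplies $e^{i\xi\cdot x}$ by $(\lambda+|T_\delta\xi|^2)\widehat K(T_\delta\xi)$, which equals $1/\widehat Q(T_\delta\xi)$ by \eqref{eq:key}. This proves the identities for trigonometric polynomials, and these are dense in $W^{1,p}(\T)$.
\smallskip

(ii) Replace $K$ in \eqref{eq:P} by some $\tilde K\in C_c^\infty(\R^3)$. The resulting operator is $(\lambda\tilde K-\Delta\tilde K)*_\delta$, and for it the claim follows from Rellich's theorem and \eqref{eq:cont}. By \eqref{eq:young}, the replacement changes each operator by at most $C\norm{K-\tilde K}_{W^{1,1}}$ in the norm of maps $W^{1,p}(\T)\to L^p(\T)$. This error can be made arbitrarily small.
\smallskip

(iii) We have $\chi\Qcal_\delta\varphi=\Qcal_\delta(\chi\varphi)+R$, where
\[
R(x)=\int_{\R^3}Q(z)F(x,z)\,dz,\qquad F(x,z):=\big(\chi(x)-\chi(x-T_\delta z)\big)\varphi(x-T_\delta z).
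\]
Note that $|F(x,z)|\leq\norm{\nabla\chi}_\infty|z|\,|\varphi(x-T_\delta z)|$. The operator $\delta_i\partial_{x_i}+\partial_{z_i}$ annihilates functions of $x-T_\delta z$, so it maps $F$ to $\delta_i\partial_i\chi(x)\,\varphi(x-T_\delta z)$. Integration by parts in $z$ yields
\[
\delta_i\partial_iR(x)=\delta_i\partial_i\chi(x)\,\Qcal_\delta\varphi(x)+\int_{\R^3}\partial_iQ(z)F(x,z)\,dz.
\]
Here the boundary term on $\partial B_r$ is at most a constant times $r^3Q^\rad(r)\leq\int_{B_r}Q\,dz$, and so vanishes as $r\to0$. By \eqref{eq:Q}, both $|R|$ and $|\delta_i\partial_iR|$ are bounded pointwise by $2\norm{\nabla\chi}_\infty\,\rho*_\delta|\varphi|$. Since $\Pcal_\delta(\chi\Qcal_\delta\varphi)=\chi\varphi+\Pcal_\delta R$, the claim follows from (i) and \eqref{eq:young}.
\end{proof}

The next statement carries the whole passage from the local problem to the nonlocal one.

\begin{proposition}[Lifting of weakly convergent sequences]\label{prop:lifting}
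Let $\delta^k\to\delta$ in $[0,1]^2$, let $u\in\Hs{\delta}$, and let $v_k\weakly\Qcal_\delta u$ in $W^{1,p}(\Omega)$. Then there are $u_k\in\Hs{\delta^k}$ such that
\[
\Qcal_{\delta^k}u_k=v_k\ \text{ on }\Omega\qquad\text{and}\qquad u_k\to u\ \text{ in }L^p(\R^3).
\]
\end{proposition}

\begin{proof}
We regard $u|_Y$ as an element of $L^p(\T)$ and put $v:=\Qcal_\delta u|_\Omega$.
\smallskip

\textit{Step 1: Smoothing.} We construct $w_j\in C^\infty(\T)$ with
\begin{equation}\label{eq:smoothing}
w_j\to v\ \text{ in }W^{1,p}(\Omega)\qquad\text{and}\qquad\Pcal_\delta w_j\to u\ \text{ in }L^p(\T).
\end{equation}
Since $\Omega$ is Lipschitz, $\T$ has a finite open cover $(U_l)_l$ such that $(U_l\cap\Omega)-C_l\subset\Omega$ for suitable bounded open cones $C_l$ with vertex at the origin. Choose a smooth partition of unity $(\chi_l)_l$ on $\T$ subordinate to this cover, and functions $\eta_l\in C_c^\infty(C_l)$ with integral one. Set $\eta_{l,j}:=j^3\eta_l(j\,\cdot)$ and
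\[
w_j:=\sum_l\chi_l\,\Qcal_\delta(\eta_{l,j}*u)=\sum_l\chi_l\,(\eta_{l,j}*\Qcal_\delta u).
\]
On $U_l\cap\Omega$, the function $\eta_{l,j}*\Qcal_\delta u$ equals $\eta_{l,j}*(\one_\Omega v)$ and has gradient $\eta_{l,j}*(\one_\Omega\nabla v)$. This gives the first limit in \eqref{eq:smoothing}. By Proposition~\ref{prop:inverse}\,(iii), each map $\varphi\mapsto\Pcal_\delta(\chi_l\Qcal_\delta\varphi)$ extends to a bounded operator $M_l$ on $L^p(\T)$, and $\sum_lM_l$ is the identity by part (i). Hence $\Pcal_\delta w_j=\sum_lM_l(\eta_{l,j}*u)\to\sum_lM_lu=u$.
\smallskip

\textit{Step 2: Correction.} Let $E\colon W^{1,p}(\Omega)\to W^{1,p}(\T)$ be a bounded linear extension operator, and set
\[
u_{k,j}:=\Pcal_{\delta^k}\big(w_j+E(v_k-w_j|_\Omega)\big).
\]
Then $\Qcal_{\delta^k}u_{k,j}=v_k$ on $\Omega$ for all $j$ and $k$. Proposition~\ref{prop:inverse}\,(ii) shows that
\[
\lim_{k\to\infty}u_{k,j}=\Pcal_\delta w_j+\Pcal_\delta E(v-w_j|_\Omega)\qquad\text{in }L^p(\T),
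\]
and by \eqref{eq:smoothing} the right-hand side tends to $u$ as $j\to\infty$. Choose $j(k)$ such that $u_{k,j(k)}\to u$ in $L^p(\T)$, and define $u_k:=\one_{\Omega_{\delta^k}}u_{k,j(k)}$ on $\R^3$. The truncation does not change the average on $\Omega$, so $u_k\in\Hs{\delta^k}$. Finally, $u_k\to\one_{\Omega_\delta}u=u$ in $L^p(\R^3)$ by Lemma~\ref{le:domains}.
\end{proof}

\begin{lemma}[Preimages independent of $x_3$]\label{le:flat}
Let $\Omega=\omega\times(0,1)$ with $\omega\subset\R^2$ a bounded Lipschitz domain, let $\delta\in[0,1]^2$, and let $v\in W^{1,p}(\Omega)$ satisfy $\partial_3v=0$. Then there is $u\in\Hs{\delta}$ that depends only on $\bar x$ in $\Omega_\delta$ and satisfies $\Qcal_\delta u=v$ on $\Omega$.
\end{lemma}

\begin{proof}
Extending $v$ as a function on $\omega$, we obtain $\tilde v\in W^{1,p}(\T)$ independent of $x_3$. Since $\Pcal_\delta$ commutes with translations, $\Pcal_\delta\tilde v$ is independent of $x_3$ as well. Take $u:=\one_{\Omega_\delta}\Pcal_\delta\tilde v$.
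\end{proof}

\section{The thin-film limit in nonlocal hyperelasticity}\label{sec:films}

From now on, $\Omega=\omega\times(0,1)$ with $\omega\subset\R^2$ a bounded Lipschitz domain. Let $W\colon\R^{3\times3}\to[0,\infty)$ be continuous, and assume that for some $c,C>0$,
\begin{equation}\label{eq:growth}
c|F|^p-C\leq W(F)\leq C(|F|^p+1)\qquad\text{for all }F\in\R^{3\times3}.
\end{equation}
Consider a film $\omega\times(0,\e)$ with horizon $\delta(\e)=(\bar\delta,\delta_3)\in[0,1]^2$, where $\delta_3\leq\e$. Stretching it to $\Omega$ changes the horizon to $\delta^\e:=(\bar\delta,\delta_3/\e)\in[0,1]^2$. The energy per unit volume becomes the functional on $L^p(\R^3)$ given by
\[
\Ical_\e(u):=\begin{cases}\displaystyle\int_\Omega W\big((D_{\rho,\delta^\e}u)\,T_{(1,\e)}^{-1}\big)\,dx&\text{if }u\in\Hs{\delta^\e},\\ \infty&\text{otherwise.}\end{cases}
\]
For $A\in\R^{3\times2}$ let $\Wmin(A):=\min_{a\in\R^3}W(A\,|\,a)$, and let $\Wmin^\qc$ be the quasiconvex envelope of $\Wmin$. We denote the first two columns of $D_{\rho,\delta}$ by $\bar D_{\rho,\delta}$.

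\begin{theorem}[Membrane limit; cf.\ {\cite[Theorem~3.1]{EMS26}}]\label{th:main}
Let $p\in(1,\infty)$, let $\rho$ satisfy \textup{(K0)--(K2)}, and suppose that $\delta^\e\to\delta^0\in[0,1]^2$ as $\e\to0$.
\begin{itemize}
\item[(i)] In the strong topology of $L^p(\R^3)$, the functionals $\Ical_\e$ $\Gamma$-converge to
\[
\Ical(u):=\begin{cases}\displaystyle\int_\Omega\Wmin^\qc(\bar D_{\rho,\delta^0}u)\,dx&\text{if }u\in\Hs{\delta^0}\text{ and }(D_{\rho,\delta^0}u)e_3=0\text{ in }\Omega,\\ \infty&\text{otherwise.}\end{cases}
\]
\item[(ii)] If $\sup_\e\Ical_\e(u_\e)<\infty$, then there are $h_\e\in\Ns{\delta^\e}$ and $u\in\Hs{\delta^0}$ with $\partial_3u=0$ in $\Omega_{\delta^0}$ such that, along a subsequence,
\[
u_\e-h_\e\to u\ \text{ in }L^p(\R^3)\qquad\text{and}\qquad D_{\rho,\delta^\e}u_\e\weakly D_{\rho,\delta^0}u\ \text{ in }L^p(\Omega).
\]
\end{itemize}
\end{theorem}

\begin{remark}[Two-dimensional form]
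Let $\Ical(u)<\infty$. Lemma~\ref{le:flat}, applied to $v=\Qcal_{\delta^0}u$, shows that $u$ differs by an element of $\Ns{\delta^0}$ from a function that equals some $\bar u(\bar x)$ on $\Omega_{\delta^0}$. With $\bar Q(\bar z):=\int_\R Q(\bar z,z_3)\,dz_3$, we obtain
\[
\Ical(u)=\int_\omega\Wmin^\qc\Big(\bar\nabla\int_{\R^2}\bar Q(\bar z)\,\bar u(\bar x-\bar\delta^0\bar z)\,d\bar z\Big)\,d\bar x .
\]
For $\bar\delta^0=0$ this is the classical membrane energy.
\end{remark}

The local counterparts of $\Ical_\e$ and $\Ical$ are
\[
\Jcal_\e(v):=\int_\Omega W\big(\bar\nabla v\,\big|\,\tfrac1\e\partial_3v\big)\,dx,\qquad \Jcal(v):=\int_\Omega\Wmin^\qc(\bar\nabla v)\,dx\qquad\text{for }v\in W^{1,p}(\Omega).
\]
By Definition~\ref{def:spaces}, $\Ical_\e(u)=\Jcal_\e(\Qcal_{\delta^\e}u)$ and $\Ical(u)=\Jcal(\Qcal_{\delta^0}u)$ whenever the respective left-hand side is finite. By \eqref{eq:growth},
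\begin{equation}\label{eq:coercive}
\norm{\nabla v}_{L^p(\Omega)}^p+\e^{-p}\norm{\partial_3v}_{L^p(\Omega)}^p\leq C(\Jcal_\e(v)+1).
\end{equation}
The next lemma is the theorem of Le Dret and Raoult \cite[Theorem~2]{LeR95} without boundary conditions. For completeness, we recall how it follows from the relaxation theorem \cite{AcF84}, \cite[Chapters~8 and~9]{Dac08}. The latter states that if $V\colon\R^{3\times2}\to[0,\infty)$ is continuous and obeys bounds as in \eqref{eq:growth}, then on $W^{1,p}(\omega)$ the functional $\int_\omega V^\qc(\bar\nabla w)\,d\bar x$ is the $L^p$-lower semicontinuous envelope of $\int_\omega V(\bar\nabla w)\,d\bar x$. It applies to $V=\Wmin$, because by \eqref{eq:growth} the minimizers $a$ in the definition of $\Wmin(A)$ satisfy $|a|\leq C(1+|A|)$.

\begin{lemma}[Local membrane limit]\label{le:local}
Let $v\in W^{1,p}(\Omega)$ with $\partial_3v=0$. Every sequence $v_\e\weakly v$ in $W^{1,p}(\Omega)$ satisfies $\liminf_\e\Jcal_\e(v_\e)\geq\Jcal(v)$, and there is one with $\Jcal_\e(v_\e)\to\Jcal(v)$.
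\end{lemma}

\begin{proof}
Pass to a subsequence that realizes the lower limit and for which $v_\e(\cdot,x_3)\to v$ in $L^p(\omega)$ for a.e.\ $x_3$. Since $\Jcal_\e(v_\e)\geq\int_0^1\int_\omega\Wmin(\bar\nabla v_\e)\,d\bar x\,dx_3$, the lower bound follows from Fatou's lemma and the relaxation theorem on each slice.

Let $\Jcal''$ be the upper $\Gamma$-limit of $\Jcal_\e$ in $L^p(\Omega)$. For $w\in W^{1,p}(\omega)$ and $b\in C_c^\infty(\omega)$, the sequence $w(\bar x)+\e x_3b(\bar x)$ shows that $\Jcal''(w)\leq\int_\omega W(\bar\nabla w\,|\,b)\,d\bar x$. By density and \eqref{eq:growth}, this holds for all $b\in L^p(\omega)$. A measurable selection of minimizers $b(\bar x)$ gives $\Jcal''(w)\leq\int_\omega\Wmin(\bar\nabla w)\,d\bar x$. As $\Jcal''$ is lower semicontinuous, the relaxation theorem yields $\Jcal''(v)\leq\Jcal(v)$. A sequence that realizes $\Jcal''(v)$ converges weakly in $W^{1,p}(\Omega)$ by \eqref{eq:coercive}.
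\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textit{Step 1: Compactness.} Let $\sup_\e\Ical_\e(u_\e)<\infty$, and let $v_\e$ be $\Qcal_{\delta^\e}u_\e|_\Omega$ minus its mean over $\Omega$. By \eqref{eq:coercive} and the classical Poincar\'e inequality, a subsequence satisfies $v_\e\weakly v$ in $W^{1,p}(\Omega)$ with $\partial_3v=0$. Lemma~\ref{le:flat} provides $u\in\Hs{\delta^0}$ with $\partial_3u=0$ in $\Omega_{\delta^0}$ and $\Qcal_{\delta^0}u=v$ on $\Omega$. Proposition~\ref{prop:lifting} then provides $\tilde u_\e\in\Hs{\delta^\e}$ with $\Qcal_{\delta^\e}\tilde u_\e=v_\e$ on $\Omega$ and $\tilde u_\e\to u$ in $L^p(\R^3)$. The average of $h_\e:=u_\e-\tilde u_\e$ is constant on $\Omega$, so $h_\e\in\Ns{\delta^\e}$. Moreover, $D_{\rho,\delta^\e}u_\e=\nabla v_\e\weakly\nabla v=D_{\rho,\delta^0}u$. This proves (ii).
\smallskip

\textit{Step 2: Lower bound.} Let $u_\e\to u$ in $L^p(\R^3)$. After passing to a subsequence, we may assume that the energies $\Ical_\e(u_\e)$ are finite and converge to a finite limit. By Lemma~\ref{le:domains}, $u=0$ outside $\Omega_{\delta^0}$. By \eqref{eq:cont}, $v_\e:=\Qcal_{\delta^\e}u_\e$ converges to $v:=\Qcal_{\delta^0}u$ in $L^p(\Omega)$. By \eqref{eq:coercive}, the convergence is also weak in $W^{1,p}(\Omega)$, and $\partial_3v=0$. Hence $u\in\Hs{\delta^0}$ with $(D_{\rho,\delta^0}u)e_3=0$, and Lemma~\ref{le:local} gives
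\[
\lim_{\e\to0}\Ical_\e(u_\e)=\lim_{\e\to0}\Jcal_\e(v_\e)\geq\Jcal(v)=\Ical(u).
\]

\textit{Step 3: Recovery sequence.} Let $\Ical(u)<\infty$, so that $v:=\Qcal_{\delta^0}u$ lies in $W^{1,p}(\Omega)$ and $\partial_3v=0$. Lemma~\ref{le:local} gives $v_\e\weakly v$ in $W^{1,p}(\Omega)$ with $\Jcal_\e(v_\e)\to\Jcal(v)$. Proposition~\ref{prop:lifting} gives $u_\e\in\Hs{\delta^\e}$ with $\Qcal_{\delta^\e}u_\e=v_\e$ on $\Omega$ and $u_\e\to u$ in $L^p(\R^3)$. Then $\Ical_\e(u_\e)=\Jcal_\e(v_\e)\to\Jcal(v)=\Ical(u)$.
\end{proof}

\begin{remark}[Other geometries]
The proofs in Section~\ref{sec:gradients} never use that $\delta_1=\delta_2$, and only Lemma~\ref{le:flat} uses that $\Omega$ is a cylinder. Proposition~\ref{prop:lifting} therefore holds on every bounded Lipschitz domain in $\R^3$ for three independent radii, any of which may vanish.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABP91}
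E.~Acerbi, G.~Buttazzo, and D.~Percivale.
A variational definition of the strain energy for an elastic string.
\emph{J. Elasticity}, 25:137--148, 1991.

\bibitem{AcF84}
E.~Acerbi and N.~Fusco.
Semicontinuity problems in the calculus of variations.
\emph{Arch. Rational Mech. Anal.}, 86:125--145, 1984.

\bibitem{AnT26}
N.~Ansini and A.~Tribuzio.
Multiscale analysis and homogenization of nonlocal thin films.
arXiv:2605.05988, 2026.

\bibitem{Bas09}
R.~F. Bass.
Regularity results for stable-like operators.
\emph{J. Funct. Anal.}, 257:2693--2722, 2009.

\bibitem{BCM23}
J.~C. Bellido, J.~Cueto, and C.~Mora-Corral.
Nonlocal gradients in bounded domains motivated by continuum mechanics: fundamental theorem of calculus and embeddings.
\emph{Adv. Nonlinear Anal.}, 12, 2023. arXiv:2201.08793.

\bibitem{BGR26}
J.~C. Bellido, G.~Garc\'ia-S\'aez, and J.~C. Rueda-Ni\~no.
Nonlocal gradient, the nonlocal Laplacian and maximum principles.
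arXiv:2607.13161, 2026.

\bibitem{BMS24}
J.~C. Bellido, C.~Mora-Corral, and H.~Sch\"onberger.
Nonlocal gradients: fundamental theorem of calculus, Poincar\'e inequalities and embeddings.
arXiv:2402.16487, 2024.

\bibitem{CDIS25}
M.~Carioni, L.~Del Grande, J.~A. Iglesias, and H.~Sch\"onberger.
Nonlocal perimeters and variations: extremality and decomposability for finite and infinite horizons.
arXiv:2502.05149, 2025.

\bibitem{CKS23}
J.~Cueto, C.~Kreisbeck, and H.~Sch\"onberger.
A variational theory for integral functionals involving finite-horizon fractional gradients.
\emph{Fract. Calc. Appl. Anal.}, 26:2001--2056, 2023.

\bibitem{CKS25}
J.~Cueto, C.~Kreisbeck, and H.~Sch\"onberger.
$\Gamma$-convergence involving nonlocal gradients with varying horizon: recovery of local and fractional models.
\emph{Nonlinear Anal. Real World Appl.}, 85, 2025.

\bibitem{Dac08}
B.~Dacorogna.
\emph{Direct Methods in the Calculus of Variations}.
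Springer, second edition, 2008.

\bibitem{EMS26}
D.~Engl, A.~Molchanova, and H.~Sch\"onberger.
Derivation of variational membrane models in the context of anisotropic nonlocal hyperelasticity.
arXiv:2602.17278, 2026.

\bibitem{FJM06}
G.~Friesecke, R.~D. James, and S.~M\"uller.
A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence.
\emph{Arch. Ration. Mech. Anal.}, 180:183--236, 2006.

\bibitem{HKM26}
L.~Happ, C.~Kreisbeck, and C.~Mora-Corral.
Characterizing nonlocal Sobolev spaces as generalized Bessel potential spaces.
arXiv:2611.20285, 2026.

\bibitem{KMS26}
C.~Kreisbeck, C.~Mora-Corral, and F.~Seifert.
Linearization in nonlocal elasticity via Gamma-convergence.
arXiv:2610.23114, 2026.

\bibitem{KrS24}
C.~Kreisbeck and H.~Sch\"onberger.
Non-constant functions with zero nonlocal gradient and their role in nonlocal Neumann-type problems.
\emph{Nonlinear Anal.}, 249, 2024.

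\bibitem{LeR95}
H.~Le Dret and A.~Raoult.
The nonlinear membrane model as variational limit of nonlinear three-dimensional elasticity.
\emph{J. Math. Pures Appl. (9)}, 74:549--578, 1995.

\bibitem{Pol49}
G.~P\'olya.
Remarks on characteristic functions.
In \emph{Proceedings of the Berkeley Symposium on Mathematical Statistics and Probability}, pages 115--123. University of California Press, 1949.

\bibitem{Sat99}
K.~Sato.
\emph{L\'evy Processes and Infinitely Divisible Distributions}.
Cambridge University Press, 1999.

\bibitem{SSW12}
R.~L. Schilling, P.~Sztonyk, and J.~Wang.
Coupling property and gradient estimates of L\'evy processes via the symbol.
\emph{Bernoulli}, 18:1128--1149, 2012.

\bibitem{ShS15}
T.-T. Shieh and D.~E. Spector.
On a new class of fractional partial differential equations.
\emph{Adv. Calc. Var.}, 8:321--336, 2015.

\bibitem{Sil00}
S.~A. Silling.
Reformulation of elasticity theory for discontinuities and long-range forces.
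\emph{J. Mech. Phys. Solids}, 48:175--209, 2000.

\bibitem{SEWXA07}
S.~A. Silling, M.~Epton, O.~Weckner, J.~Xu, and E.~Askari.
Peridynamic states and constitutive modeling.
\emph{J. Elasticity}, 88:151--184, 2007.

\bibitem{Wan11}
F.-Y. Wang.
Gradient estimate for Ornstein--Uhlenbeck jump processes.
\emph{Stochastic Process. Appl.}, 121:466--478, 2011.

\end{thebibliography}

\end{document}
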